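\documentclass[preprint,aps,prb]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Thermal bounds against hidden filamentary melting of charge ordering in manganese oxides}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A conducting filament can short-circuit a charge-ordered manganite while being far too thin to alter its superlattice reflections. We prove a bound on the steady conductance of a biased bar that involves only its mean temperature, which the cell volume measures, the dissipated power and material constants. The bound holds for every arrangement of filaments and hot spots and for unknown cooling, and its leading constant is optimal. If the melted phase conducts $k$ times better than the ordered one, the precision needed to rule out melting by Joule heat is then of order $1/\ln k$ instead of $1/k$. Field-induced melting is also covered as long as the mean field is below half the field needed to sustain the melted phase.
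\end{abstract}

\maketitle

In many perovskite manganites $Ln_{1-x}$Ca$_x$MnO$_3$, with $Ln$ a rare earth, the ground state is an insulator with charge ordering (CO). Magnetic field, pressure or irradiation can turn it into a much better conductor \cite{Tokura}. An electric bias also lowers the resistance, and this was first attributed to a melting of the CO along conducting paths \cite{Asamitsu,Fiebig,Rao}. Wahl, Caignaert, Mercone and Fauth tested this idea by x-ray diffraction under current on Pr$_{0.63}$Ca$_{0.37}$MnO$_3$ and Nd$_{0.6}$Ca$_{0.4}$MnO$_3$ \cite{Wahl}. At 100 K, neither the superlattice peaks nor the cell volume changed in the non-ohmic regime. From the first observation they excluded melting, and from the second Joule heating.

Both observations are volume averages, and so far they have left room for filaments. Suppose that a volume fraction $f$ melts and that its conductivity is multiplied by $k$. The conductance can then increase by a factor $1+(k-1)f$, which is Wiener's bound and is reached by a straight filament \cite{Wiener}. For $k=10^6$, a tenfold drop of the resistance costs only $10^{-5}$ of the superlattice intensity. Later work found heating, sometimes very local, behind many non-linear characteristics of manganites \cite{Tokunaga,Mercone,Sacanell,Fisher}, although sliding charge density waves have also been reported \cite{Cox}. In other oxides, imaging has revealed hot regions whose temperature is badly underestimated by averaging thermometers \cite{Kumar,Mattoni,Lange}. Models of such filaments assume their shape \cite{Berglund,Bajaj}. Shape-independent results come from symmetrization \cite{Talenti,Bandle}, and Plakhotnik has recently obtained in this way a sharp limit on the temperature of a small sensor \cite{Plakhotnik}. They confine the region overheated by $\Delta T$ to a volume of order $(P/\kappa\Delta T)^3$, where $P$ is the power and $\kappa$ the thermal conductivity. Combined with Wiener's bound, this still requires $P$ to be small like $k^{-1/3}$. For a conductivity exponential in temperature it gives no bound at all.

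In this paper, we bound the conductance itself in three dimensions, with no assumption on the number, size or shape of the hot regions. To our knowledge no such bound was available. The work is theoretical and contains no new data. The sample is a bar $0<z<L$ with a cross-section $D$ of area $A$. A current $I$ enters through the end faces under a voltage $V$, and we write $R=V/I$ and $P=IV$. Contact layers are counted as part of the bar. The local field $\mathbf F$ drives a current density $\mathbf J=\sigma\mathbf F$ and releases the heat $q=\sigma|\mathbf F|^2$. We consider steady states,
\begin{equation}
-\kappa\nabla^2T=q\quad\text{in the bar},\qquad j=-\kappa\,\partial_nT\ge0\quad\text{on its surface},
\label{heat}
\end{equation}
with $\kappa$ uniform. The outgoing flux $j$ is otherwise unknown. The conductivity may vary arbitrarily from point to point, subject only to
\begin{equation}
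\sigma\le
\begin{cases}
\sigma_c(T), & T<T_m,\ |\mathbf F|<F_h,\\
\sigma_m, & T\ge T_m,\ |\mathbf F|<F_h .
\end{cases}
\label{material}
\end{equation}
Here $\sigma_c$ is any non-negative, non-decreasing, convex upper bound for the ordered phase, and $T_m$ is the melting temperature. The holding field $F_h$ is the smallest field able to sustain a non-thermal conducting state below $T_m$. It is infinite if there is no such state. Nothing is assumed where $|\mathbf F|\ge F_h$.

Two situations are treated. In the first, which is that of a diffraction experiment, $D$ is a rectangle of sides $a\le b$ and only the volume average $\bar T$ of the temperature is known. We then set
\begin{equation}
\Theta=\frac{P}{\pi\kappa L},\qquad T_*=\bar T+\gamma\Theta,\qquad
\gamma=\frac{\pi(L^2+a^2+3b^2)}{6ab}-\ln\frac ba-1.9 .
\label{caseA}
\end{equation}
In the second, $D$ has any shape and the lateral surface is known to be no warmer than $T_s$. We then set
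\begin{equation}
\Theta=\frac{P}{4\pi\kappa L},\qquad T_*=T_s .
\label{caseB}
\end{equation}
Our main result is that, in both situations, every steady state with $V\le F_hL/2$ satisfies
\begin{equation}
\frac{L}{AR}\le\int_0^\infty\sigma_c(T_*+\Theta\xi)\,e^{-\xi}\,d\xi
+\sigma_m\exp\Big(1-\frac{T_m-T_*}{\Theta}\Big),
\label{main}
\end{equation}
provided that the integral remains finite for a slightly larger $\Theta$. The first term is the conductivity of an ordered sample whose temperature is exponentially distributed above $T_*$. The second is all that melting can add. Moreover, let $I_m$ be the current that passes from one contact to the other without leaving the region where $T\ge T_m$ or $|\mathbf F|\ge F_h$. Then, for any voltage and any conductivity of the ordered phase,
\begin{equation}
\frac{I_m}{I}\le\Big(\frac{\sigma_mAR}{L}\Big)^{1/2}\exp\Big(\frac12-\frac{T_m-T_*}{2\Theta}\Big)+\frac{V}{F_hL}.
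\label{path}
\end{equation}

The proof uses the fact that the whole current crosses every section of the bar. Some sections may contain very hot spots, but a single well-behaved one is enough. Let $p(z)=\int_Dq$ be the power per unit length and $\bar p=P/L$ its mean. Extend $p$ to an even function of period $2L$, and let $G_t$ be the convolution with a Gaussian of variance $2t$. This is the heat semigroup of $(0,L)$ with insulated ends. Fix $\epsilon>0$ and put $\lambda=\bar p+\epsilon$. We claim that a set of positive measure of points $z_0$ satisfies
\begin{gather}
p(z_0)\le\lambda,\qquad \int_0^\tau G_tp(z_0)\,dt\le\lambda\tau\quad\text{for all }\tau>0,
\label{good1}\\
\int_0^\infty\big[G_tp(z_0)-\bar p\big]\,dt\le\epsilon L^2/6 .
\label{good2}
\end{gather}
Equation (\ref{good1}) is a form of Hopf's maximal inequality \cite{Krengel}. We obtain it together with (\ref{good2}) by the classical device of touching a graph with parabolas \cite{CC}. Let $w$ be a periodic solution of $w''=p-\bar p$, and let $C$ be the set of points $z_0$ such that
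\begin{equation}
w(z)\le w(z_0)+w'(z_0)(z-z_0)+\tfrac12\epsilon(z-z_0)^2\quad\text{for all }z .
\label{touch}
\end{equation}
For each real $\zeta$, a maximum $z_0$ of $w(z)-\epsilon(z-\zeta)^2/2$ belongs to $C$ and satisfies $\zeta=z_0-w'(z_0)/\epsilon$. The absolutely continuous map $z-w'(z)/\epsilon$ thus sends $C$ onto the real line, so $C$ has positive measure. At almost every point of $C$, (\ref{touch}) gives $w''\le\epsilon$, that is $p\le\lambda$. Next, $\int_0^\tau(G_tp-\bar p)\,dt=G_\tau w-w$, and a Gaussian average of (\ref{touch}) bounds this by $\epsilon\tau$ at $z_0$. Finally, $G_\tau w$ tends to the mean of $w$ as $\tau\to\infty$, and averaging (\ref{touch}) over $|z-z_0|<L$ gives (\ref{good2}). Any non-negative, non-increasing function $\varphi(t)$ is a superposition of indicators of intervals $(0,\tau)$. Hence (\ref{good1}) also implies
\begin{equation}
\int_0^\infty\varphi(t)\,G_tp(z_0)\,dt\le\lambda\int_0^\infty\varphi(t)\,dt .
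\label{weight}
\end{equation}

We now show that the temperature cannot concentrate in such a section. Denote by $\Theta'$ and $T_*'$ the quantities (\ref{caseA}) or (\ref{caseB}) with $P$ replaced by $\lambda L$. For every subset $U$ of $D$, of area $s$, we shall find
\begin{equation}
\int_U\big[T(z_0,\mathbf y)-T_*'\big]\,d^2y\le\Theta' s\Big(1+\ln\frac As\Big).
\label{conc}
\end{equation}
In the situation (\ref{caseB}), and for heat sources independent of $z$, this is the planar estimate of Talenti which underlies the Brezis--Merle inequality \cite{Talenti,BM}. Comparing concentrations section by section follows the spirit of Ref.~\cite{Alvino}.

Consider the situation (\ref{caseB}) first. Let $H_t$ be the heat semigroup of $D$ with Dirichlet conditions. By the maximum principle, $\kappa(T-T_s)\le\int_0^\infty G_tH_tq\,dt$. Since $H_t$ is symmetric and $q\ge0$,
\begin{equation}
\int_U(G_tH_tq)(z_0,\mathbf y)\,d^2y\le\big(\sup_DH_t1_U\big)\,G_tp(z_0).
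\label{factor}
\end{equation}
The supremum does not increase with $t$, so (\ref{weight}) applies. By the rearrangement inequality for the Dirichlet heat kernel \cite{BLL,Bandle}, this supremum is at most the value of $H_t1_U$ at the center when $D$ and $U$ are replaced by concentric discs of the same areas. The time integral of that value is the integral of the Green function $(4\pi)^{-1}\ln(A/\pi r^2)$ over the disc of area $s$. It equals $(s/4\pi)[1+\ln(A/s)]$, which gives (\ref{conc}).

In the situation (\ref{caseA}), let $H_t$ be the Neumann semigroup of the rectangle. Let $N$ be the Neumann Green function of the bar with zero mean, that is the time integral of its heat kernel minus $1/AL$. Then
\begin{equation}
\kappa(T-\bar T)=\int Nq-\oint Nj,\qquad\oint j=P .
\label{neumann}
\end{equation}
The Neumann kernel of an interval of length $\ell$ is the sum of two values of the heat kernel of period $2\ell$, which is largest at zero and smallest at half a period. It therefore lies between $m_\ell(t)/\ell$ and $\vartheta_\ell(t)$, where
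\begin{equation}
m_\ell=\sum_{n\in\mathbb Z}(-1)^ne^{-\pi^2n^2t/\ell^2},\qquad
\vartheta_\ell=\frac1\ell\sum_{n\in\mathbb Z}e^{-\pi^2n^2t/\ell^2}
=\frac1{\sqrt{\pi t}}\sum_{n\in\mathbb Z}e^{-n^2\ell^2/t}.
\label{theta}
\end{equation}
One has $0\le m_\ell\le1$ and $\int_0^\infty(1-m_\ell)\,dt=\ell^2/6$. Since $1-m_Lm_am_b$ is at most the sum of the three $1-m_\ell$, it follows that
\begin{equation}
N\ge-n_0,\qquad n_0=\frac{L^2+a^2+b^2}{6AL}.
\label{n0}
\end{equation}
The unknown cooling thus contributes at most $n_0P$ to (\ref{neumann}). For the sources, $H_t1_U\le\min(1,sK)$, where $K=\vartheta_a\vartheta_b$ decreases to $1/A$. We use (\ref{factor}), then (\ref{weight}) with $\varphi=\min(1,sK)-s/A$, and (\ref{good2}) for the remaining constant weight $s/A$. This yields
\begin{equation}
\kappa\int_U(T-\bar T)\,d^2y\le\lambda\,\Xi(s)+\frac{s\epsilon L^2}{6A}+s\,n_0P
\le\lambda\big[\Xi(s)+s\,n_0L\big],
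\label{almost}
\end{equation}
with $\Xi(s)=\int_0^\infty[\min(1,sK)-s/A]\,dt$.

It remains to estimate $\beta(s)=\Xi(s)/s-\pi^{-1}[1+\ln(A/s)]$. Let $t_s$ be defined by $sK(t_s)=1$. The last series in (\ref{theta}) gives $K\ge1/\pi t$, so $t_s\ge s/\pi$, with $\pi t_s/s\to1$ as $s\to0$. Hence $d\beta/d\ln s=1/\pi-t_s/s\le0$, and
\[
\beta(s)\le\beta(0^+)=\lim_{s\to0}\Big[\int_{s/\pi}^\infty\Big(K-\frac1A\Big)dt-\frac1\pi\ln\frac As\Big].
\]
This limit is an instance of Kronecker's limit formula. To evaluate it, write $K-1/A=(\vartheta_b-1/b)/a+(\vartheta_a-1/a)\vartheta_b$. The first part integrates to $b/3a$. In the second, use the first series for $\vartheta_a$ and the second for $\vartheta_b$. The term $n=0$ of $\vartheta_b$ contributes
\[
\frac2\pi\sum_{n\ge1}\frac1n\,\mathrm{erfc}\Big(\frac{n\sqrt{\pi s}}{a}\Big)=\frac1\pi\Big(\ln\frac{a^2}{4\pi s}+\gamma_E\Big)+o(1),
\]
where $\gamma_E$ is Euler's constant. The other terms follow from $\int_0^\infty e^{-c^2t-d^2/t}(\pi t)^{-1/2}dt=e^{-2cd}/c$. They contribute $-(4/\pi)\sum_{n\ge1}\ln(1-e^{-2\pi nb/a})$, which is less than $0.008/\pi$. Since $\gamma_E-\ln4\pi+0.008<-1.9$, we have $\pi\beta(s)\le\pi b/3a-\ln(b/a)-1.9$. Inserting this in (\ref{almost}) gives (\ref{conc}) with the constant $\gamma$ of (\ref{caseA}).

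The electrical bounds follow from (\ref{conc}). Taking for $U$ the part of the section where $T\ge T_m$, we see that its area obeys
\begin{equation}
s_m\le A\exp\Big(1-\frac{T_m-T_*'}{\Theta'}\Big).
\label{area}
\end{equation}
Taking instead the part where $T$ exceeds a level $u$, we get
\[
\int_D(T-u)_+\le\max_{0<s\le A}\,s\Big[\Theta'\Big(1+\ln\frac As\Big)+T_*'-u\Big]
=A\int_0^\infty(T_*'+\Theta'\xi-u)_+\,e^{-\xi}\,d\xi .
\]
The function $\sigma_c$ is a constant plus a positive superposition of ramps $(T-u)_+$, so the same inequality holds for $\sigma_c$. Put $\hat\sigma=\sigma_c(T)+\sigma_m1_{T\ge T_m}$. Then $\int_D\hat\sigma\le AS'$, where $S'$ is the right-hand side of (\ref{main}) evaluated at $\Theta'$ and $T_*'$. Now let $E=V/L$, so that $\bar p=IE$ and $2E\le F_h$. At every point,
\begin{equation}
|\mathbf J|\le\frac q{2E}+\frac{E\hat\sigma}2 .
\label{young}
\end{equation}
Indeed, $|\mathbf J|=\sqrt{\sigma q}\le\sqrt{\hat\sigma q}$ where $|\mathbf F|<F_h$, and $|\mathbf J|=q/|\mathbf F|\le q/2E$ elsewhere. Integrating over the section $z_0$ gives $I\le\lambda/2E+EAS'/2$. As $\epsilon\to0$, the first term tends to $I/2$, and we obtain (\ref{main}). In the same section, the region $|\mathbf F|\ge F_h$ carries a current at most $\lambda/F_h$. The rest of the melted region carries at most $(\lambda\sigma_ms_m)^{1/2}$, by the Cauchy--Schwarz inequality. With (\ref{area}) and $\epsilon\to0$, this proves (\ref{path}).

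We can now say what an unchanged cell volume implies for Joule heating. Let $T_0$ be the bath temperature, $\sigma_0$ the conductivity at $T_0$, $R_0=L/\sigma_0A$ and $k=\sigma_m/\sigma_0$. If the cold sample is homogeneous, $R_0$ is its ohmic resistance. An Arrhenius law of activation energy $E_a$ lies below $\sigma_c=\sigma_0e^{(T-T_0)/T_1}$, with $T_1=k_BT_0^2/E_a$. For $\Theta<T_1$, Eq.~(\ref{main}) becomes
\begin{equation}
\frac{R_0}{R}\le\frac{e^{(T_*-T_0)/T_1}}{1-\Theta/T_1}+k\exp\Big(1-\frac{T_m-T_*}{\Theta}\Big).
\label{arrh}
\end{equation}
For instance, with a lateral surface at $T_0$ and no melting, $R\ge R_0(1-P/4\pi\kappa T_1L)$ for any section and any pattern of heating. In the situation (\ref{caseA}), the x-rays supply $\delta T=\bar T-T_0$ through the calibration of the cell volume at zero bias. The beam need not sample the whole bar. By (\ref{neumann}) and (\ref{n0}), $\kappa(T-\bar T)\ge-\oint(N+n_0)j$, and the last integral is a non-negative function of mean $n_0P$. Therefore $\bar T$ exceeds the mean temperature of any volume fraction $\phi$ of the bar by at most $n_0P/\kappa\phi$.

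The power can be eliminated if the heat transfer coefficient is at most $h$, that is $0\le j\le h(T-T_0)$. Let $\Sigma$ be the surface area of the bar and suppose that $B=h(L+a+b)/4\kappa<1$. With centered coordinates $x_i$ along the three edges of lengths $\ell_i$, define $\psi=1-(h/\kappa)\sum_ix_i^2/\ell_i$. This function satisfies $1-B\le\psi\le1$, $-\kappa\nabla^2\psi=h\Sigma/AL$ and $\kappa\,\partial_n\psi=-h$. Green's formula gives
\[
(1-B)P\le\int\psi q=h\Sigma\,\delta T+\oint\big[\psi j-h(T-T_0)\big]\le h\Sigma\,\delta T .
\]
Thus $\Theta\le\alpha\,\delta T$, with $\alpha=h\Sigma/[(1-B)\pi\kappa L]$. The melting term of (\ref{arrh}) is then at most a prescribed $\eta<k$ as soon as
\begin{equation}
\delta T\le\frac{T_m-T_0}{1+\gamma\alpha+\alpha\,[1+\ln(k/\eta)]}.
\label{criterion}
\end{equation}
To reach the same conclusion from the superlattice intensity, one would need a relative precision $\eta/k$.

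For the $1\times2\times3$ mm$^3$ bars of Ref.~\cite{Wahl}, $\gamma\simeq3.17$. As illustrative values we take $\kappa=1.5$ W\,m$^{-1}$K$^{-1}$, $h=100$ W\,m$^{-2}$K$^{-1}$, $k=10^6$ and $T_m-T_0=100$ K. Then $B=0.1$ and $\alpha\simeq0.173$. With $\eta=0.01$, the criterion (\ref{criterion}) asks only for $\delta T\le20$ K, whereas the intensities would have to be known to $10^{-8}$. If $\delta T\le10$ K, Eq.~(\ref{path}) shows that thermally melted paths carry less than $10^{-7}$ of the current, whatever their number and shape (for $R\le R_0$ and $F_h=\infty$). Excluding ordinary heating is more demanding. By (\ref{arrh}), it cannot halve the resistance while $\delta T<0.4\,T_1$, which is about 3 K for $E_a=0.12$ eV at 100 K.

The constants $\pi$ and $4\pi$ in (\ref{caseA}) and (\ref{caseB}) cannot be increased. Take $\sigma=\sigma_0$ below $T_m$, $\sigma=k\sigma_0$ above, insulated ends and a uniform field $E$. In a circular bar, place a melted core of area $fA$ on the axis. In a rectangular bar, place a quarter-disc of area $fA$ along an edge. Let $s$ be the area of the disc, or quarter-disc, whose radius is the distance to this axis or edge. The conductance is multiplied by $g=1+(k-1)f$, and for $s>fA$ the heat released inside $s$ per unit length is $Q=\sigma_0E^2[s+(g-1)A]$. The radial solution obeys $-dT/ds=Q/4\pi\kappa s$ in the first case and $-dT/ds=Q/\pi\kappa s$ in the second. In both cases, outside the core,
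\begin{equation}
T=T_m-\frac\Theta g\Big[\frac{s}{A}-f+(g-1)\ln\frac{s}{fA}\Big],
\label{example}
\end{equation}
and $T_m\le T\le T_m+\Theta$ inside it. The flux $j$ is non-negative on every face, so these are exact solutions of (\ref{heat}). At fixed $g$ and for $k\to\infty$, they have $(T_m-T_*)/\Theta=(1-1/g)\ln k+O(1)$. If (\ref{main}) held with $\Theta$ replaced by $c\Theta$ for some $c<1$, and with any fixed $\gamma$, it would give $g-1=O(k^{1-(1-1/g)/c})$. This is false for $g>1/(1-c)$. For $k=10^6$ and $g=10$, the circular solution has $T_m-T_s=10.6\,\Theta$, while (\ref{main}) allows at most $12.6\,\Theta$. Its melted fraction is only $9\times10^{-6}$, but for $T_m-T_s=100$ K the whole bar is warmer by 9 K on average.

The logarithmic dependence on $k$ survives if the thermal conductivity of the rectangular bar varies from point to point, with $\kappa$ now a lower bound. Choose $T_a<T_m$, and let $\phi_a$ be the volume fraction warmer than $T_a$. If $T\ge T_0$, it is at most $\delta T/(T_a-T_0)$. Let $v$ equal $(T-T_a)/(T_m-T_a)$, cut off at 0 and 1. Multiplying the heat equation by $v$ shows that the mean over $z$ of $W(z)=\int_D|\nabla v|^2$ is at most $\pi\Theta/(T_m-T_a)$. Outside a fraction $\pi b\phi_a/a$ of the sections, the area warmer than $T_a$ is at most $a^2/\pi$. In the rectangle, a set of area $s\le a^2/\pi$ has an interior perimeter at least $\sqrt{\pi s}$, as follows by reflection from the isoperimetric inequality on a flat torus \cite{HHM}. The coarea formula and the Cauchy--Schwarz inequality then give $W\ge\pi/\ln(A/s_m)$ in these sections. Hence the melted area exceeds $fA$ in at most a fraction
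\begin{equation}
\nu=\frac{\pi b\phi_a}{a}+\frac{\Theta\ln(1/f)}{T_m-T_a}
\end{equation}
of all sections. The thermally melted paths, of conductivity at most $\sigma_m$, therefore have together a resistance at least $(1-\nu)L/\sigma_mfA$. For $f=\eta/k$ this is $(1-\nu)R_0/\eta$.

These results extend the exclusion of melting in Ref.~\cite{Wahl} from the bulk to thermally melted filaments of any thinness, and they show that the evidence for this lies in the cell volume. They do not establish that those particular samples met the criterion (\ref{criterion}). For that, the thermometric resolution, which the text of Ref.~\cite{Wahl} does not quote, and the thermal constants would have to be known. Time-dependent states, thermoelectric heat and departures from Fourier's law are outside our hypotheses. One further possibility cannot be removed. At $V=F_hL$, a straight filament held by the field alone is compatible with (\ref{material}), and it releases arbitrarily little heat if $F_h$ is small. The voltage condition is thus necessary to within a factor of two, and a melted phase that persists without field is not covered. Conversely, within our hypotheses, a measured conductance above the bound (\ref{main}) proves that a non-thermal mechanism operates at local fields below $2V/L$. Such a measurement would be a sound starting point for interpretations based on cold filaments or on sliding charge density waves \cite{Wahl,Cox}, and the same test applies to bulk samples of other current-driven insulators.

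\end{document}
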